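\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\Cv}{\CC_v}
\newcommand{\calK}{\mathcal{K}}
\newcommand{\ints}{\mathcal{O}}
\newcommand{\Dbar}{\overline{D}}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\PGL}{PGL}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{defin}[thm]{Definition}
\newtheorem*{mthm}{Main Theorem}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}

\title[Counting preperiodic points]{Counting preperiodic points of
polynomials by means of the second iterate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Benedetto proved in 2005 that a polynomial of degree $d\geq 2$ over a
global field, with $s$ primes of bad reduction, has $O(s\log s)$ rational
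preperiodic points. We give a short proof, with an explicit constant
depending only on $d$. It rests on the observation that at any bad prime,
archimedean or not, the filled Julia set lies very close to the $d^2$ second
preimages of any one of its points. A supplementary argument recovers all of
the numerical bounds in the precise form of Benedetto's theorem.
\end{abstract}

\maketitle

Fix a global field $K$ and a polynomial $\phi\in K[z]$ of degree $d\geq 2$,
and write $\phi^n$ for the $n$-fold composition of $\phi$ with itself. A
point $x\in\PP^1(K)$ is \emph{preperiodic} if the sequence
$x,\phi(x),\phi^2(x),\ldots$ takes only finitely many values. For instance,
$z^2-1$ fixes $\infty$, exchanges $0$ and $-1$, and sends $1$ to $0$, so
all four of these points are preperiodic.

By a theorem of Northcott \cite{Nor}, only finitely many points of
$\PP^1(K)$ are preperiodic. For number fields, the Uniform Boundedness
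Conjecture of Morton and Silverman \cite{MS} predicts a bound depending only
on $d$ and $[K:\QQ]$. The problem becomes more tractable if the bound may
also involve the number $s$ of bad primes. Here a prime is \emph{bad} if it
is archimedean or if $\phi$ fails to have potentially good reduction there.
For quadratic polynomials over $\QQ$, Call and Goldstine \cite{CG} obtained
the bound $O(2^s)$. Benedetto \cite{Ben} then proved the bound $O(s\log s)$
for all $K$ and $d$. His proof cuts one filled Julia set into two pieces,
tracks the mapping degree of $\phi$ on each, and estimates the discriminants
of subsets of each piece. The archimedean primes need a separate geometric
study and a division into cases.

Later work has favored covering arguments. Baker \cite{Bak} extended
Benedetto's basic discriminant estimate to rational functions, and he
combined it with the pigeonhole principle at a single prime, following the
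work of Hindry and Silverman on elliptic curves (see \cite{HS}). Yap
\cite{Yap} made Baker's covering uniform and deduced an $O(s\log s)$ bound
for rational functions, with a constant depending only on $d$. That proof
uses ultrafilters and degenerations over Berkovich spaces, and its constant
is ineffective. For polynomials, the pigeonhole principle was applied to
iterated preimages by Ingram \cite{Ing} and Looper \cite{Loo}, in order to
bound canonical heights from below.

We give an elementary proof of Benedetto's theorem in the following form.

\begin{mthm}
Suppose that $\phi$ is a polynomial of degree $d\geq 2$ over a global field
$K$, with $s$ bad primes. If $s\geq 1$, then $\phi$ has at most
\[
2^{13}\,d^4\,s\log_2(2d^2s)=O(s\log s)
\]
preperiodic points in $\PP^1(K)$. If $s=0$, then $K$ is a function field and
there are at most $q+1$ such points, where $q$ is the least cardinality of a
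residue field of $K$.
\end{mthm}

Here is the argument. After making $\phi$ monic, we attach to each prime $v$
a number $R_v\geq 1$, roughly the diameter of the filled Julia set. For $n$
preperiodic points, a Vandermonde determinant gives
$\prod_{i\neq j}|x_i-x_j|_v\leq R_v^{O(n\log n)}$. Next, let $w$ be the
prime that contributes most. By factoring $\phi^2(z)-a$, we cover the filled
Julia set at $w$ by $O(d^2)$ sets of diameter at most $R_w^{-1/d}$. If all
$n$ points lie in one of these sets, then the product at $w$ is at most
$R_w^{-n(n-1)/d}$, and the product formula forces $n=O(s\log n)$.

The determinant estimate and the choice of $w$ are Benedetto's, and the use
of a covering at one prime is as in \cite{Bak,Yap}. The simplification comes
from Lemma~\ref{lem:cover}, an explicit polynomial counterpart of
\cite[Theorem~1.3]{Yap} whose proof needs only the triangle inequality. For
the Main Theorem, it replaces Sections~3, 5, and~6 of \cite{Ben}, as well as
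the case analysis for number fields.

Section~\ref{sect:nota} fixes notation, Sections~\ref{sect:disc}
and~\ref{sect:cover} contain the two local estimates, and
Section~\ref{sect:global} completes the proof of the Main Theorem. The
remaining two sections concern only the size of the constant. There we refine
the argument to obtain every case of \cite[Theorem~7.1]{Ben}, including the
leading coefficient $(d^2-2d+2)/\log d$. The refinement returns to
Benedetto's idea of a partition into two pieces, with shorter proofs. No
result from the papers cited above is assumed.

\section{Bad Primes and Filled Julia Sets}
\label{sect:nota}

Let $M_K$ be the set of primes of $K$, with the usual absolute values
$|\cdot|_v$ and weights $n_v\geq 1$, so that $\prod_v|x|_v^{n_v}=1$ for
$x\in K^\times$. Let $\Cv$ be the completed algebraic closure of the
completion of $K$ at $v$, and let $\Dbar(a,r)\subseteq\Cv$ be the closed disk
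with center $a$ and radius $r$. For archimedean $v$, the field $\Cv$ is $\CC$
with its ordinary absolute value. Roots of polynomials are always counted
with multiplicity.

For non-archimedean $v$, put $\ints_v=\Dbar(0,1)$. A rational function over
$\Cv$ has \emph{good reduction} if it is given by two homogeneous forms over
$\ints_v$ whose reductions have no nontrivial common zero. It has
\emph{potentially good reduction} if some $\PGL_2(\Cv)$-conjugate has good
reduction. Conjugation by $\PGL_2(\ints_v)$ preserves good reduction. For a
polynomial, good reduction means that the coefficients lie in $\ints_v$ and
the leading one is a unit. Hence the set $S$ of bad primes of $\phi$ is
finite; as above, $s=\#S$.

Choose $\alpha\in\overline K$ such that $\alpha^{d-1}$ is the leading
coefficient of $\phi$, and embed $\overline K$ in each $\Cv$. We will work
throughout with the monic polynomial $\psi(z)=\alpha\phi(z/\alpha)$ and the
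set
\[
X=\{\alpha x : x\in K \text{ is preperiodic under }\phi\},
\]
which satisfies $\psi(X)\subseteq X$. Counting $\infty$, the polynomial
$\phi$ has $\#X+1$ preperiodic points in $\PP^1(K)$. For distinct
$x,y\in X$ we have $(x-y)^{d-1}\in K^\times$, and so
\begin{equation}
\label{eq:prod}
\prod_{v\in M_K}|x-y|_v^{n_v}=1.
\end{equation}

\begin{defin}
The \emph{filled Julia set} $\calK_v$ consists of the points of $\Cv$ whose
$\psi$-orbit is bounded. We set $r_v=\max\{1,\diam\calK_v\}$ and
\[
R_v=\begin{cases}
r_v&\text{if $v$ is non-archimedean,}\\
d^{1/(d-1)}r_v&\text{if $v$ is archimedean.}
\end{cases}
\]
\end{defin}

The set $\calK_v$ is bounded, and it is compact when $v$ is archimedean. It
contains $X$ and the fixed points of $\psi$, and it satisfies
$\psi^{-1}(\calK_v)=\calK_v$. Note also that $r_v\leq R_v\leq 2r_v$.

\begin{lemma}
\label{lem:bad}
We have $R_v>1$ if and only if $v\in S$.
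\end{lemma}

\begin{proof}
We may assume that $v$ is non-archimedean. Suppose $r_v=1$, and translate a
fixed point of $\psi$ to $0$. The roots of $\psi$ then lie in
$\calK_v\subseteq\ints_v$, so $\psi$ has good reduction.

Conversely, suppose that $h^{-1}\circ\psi\circ h$ has good reduction. As
$\PGL_2(\ints_v)$ is transitive on $\PP^1(\Cv)$, we may take $h$ to fix
$\infty$, say $h(z)=cz+c'$. The conjugate is then a polynomial over $\ints_v$
whose leading coefficient $c^{d-1}$ is a unit. It follows that $h$ is an
isometry, and that under the conjugate every point outside $\ints_v$ has
unbounded orbit. Thus $\calK_v\subseteq h(\ints_v)$ and $r_v=1$.
\end{proof}

\section{Discriminants}
\label{sect:disc}

For a finite set $Y\subseteq\Cv$, let $\Delta_v(Y)$ be the product of
$|x-y|_v$ over all ordered pairs of distinct points of $Y$. The next Lemma
and its proof are a rough form of \cite[Lemma~4.1]{Ben}.

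\begin{lemma}
\label{lem:disc}
If $Y\subseteq\calK_v$ has $n\geq 1$ elements, then
$\Delta_v(Y)\leq R_v^{2(d-1)n\lceil\log_d n\rceil}$.
\end{lemma}

\begin{proof}
Let $f_0,\ldots,f_{n-1}$ be any monic polynomials with $\deg f_j=j$. Column
operations turn the matrix $(f_j(y))_{y\in Y,\,0\leq j<n}$ into the
Vandermonde matrix of $Y$. Hadamard's inequality or the ultrametric
inequality therefore gives
\begin{equation}
\label{eq:had}
\Delta_v(Y)=\big|\det(f_j(y))\big|_v^2
\leq n^{\epsilon n}\prod_{j=0}^{n-1}\max_{y\in Y}|f_j(y)|_v^2,
\end{equation}
where $\epsilon=1$ if $v$ is archimedean and $\epsilon=0$ otherwise.

Fix $a\in\calK_v$. If $j=\sum c_id^i$ in base $d$, put $e(j)=\sum c_i$ and
take
\[
f_j(z)=\prod_i\big(\psi^i(z)-a\big)^{c_i}.
\]
This polynomial is monic of degree $j$, and $|f_j|_v\leq r_v^{e(j)}$ on
$\calK_v$. With $L=\lceil\log_d n\rceil$, we have $e(j)\leq(d-1)L$ for $j<n$,
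and $n^n\leq d^{nL}$. Now apply \eqref{eq:had}.
\end{proof}

\section{A Covering of the Filled Julia Set}
\label{sect:cover}

If $f$ is monic of degree $k$, then $|f(x)|_v$ is the product of the
distances from $x$ to the roots of $f$. In particular, some root lies within
$|f(x)|_v^{1/k}$ of $x$. Both Lemmas of this section come from this remark.

\begin{lemma}
\label{lem:far}
Suppose either that $v$ is non-archimedean, $r_v>1$, and $\rho=r_v$, or that
$v$ is archimedean, $r_v\geq 16$, and $\rho=r_v/4$. Then for all
$x,a\in\calK_v$, some root of $\psi-a$ is at distance at least $\rho$
from~$x$.
\end{lemma}

\begin{proof}
Write $r=r_v=\diam\calK_v$, and let $\delta$ be the largest distance from
$x$ to a root. Each $y\in\calK_v$ has $|\psi(y)-a|_v\leq r$, so it is within
$r^{1/d}$ of a root. In the non-archimedean case this gives
$r\leq\max\{\delta,r^{1/d}\}$, whence $\delta\geq r$. In the archimedean case
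it gives $r\leq 2(\delta+r^{1/d})$, whence $\delta\geq r/2-\sqrt r\geq r/4$.
\end{proof}

\begin{lemma}
\label{lem:cover}
For every $v\in S$, the set $\calK_v$ is covered by at most $2^{10}d^2$ sets
of diameter at most $R_v^{-1/d}$.
\end{lemma}

\begin{proof}
Write $r=r_v$ and $\eta=R_v^{-1/d}$, and fix $a\in\calK_v$. Given
$x\in\calK_v$, let $\mu$ be the distance from $x$ to the nearest of the $d^2$
roots of
\[
\psi^2(z)-a=\prod_{i=1}^d\big(\psi(z)-b_i\big),
\]
where $b_1,\ldots,b_d\in\calK_v$ are the roots of $\psi-a$. When
Lemma~\ref{lem:far} applies, each of the $d$ factors on the right has a root
at distance at least $\rho$ from $x$. Therefore
\begin{equation}
\label{eq:key}
\rho^{d}\mu^{d^2-d}\leq|\psi^2(x)-a|_v\leq r.
\end{equation}
If $v$ is non-archimedean, then $\rho=r>1$, and \eqref{eq:key} says that
$\mu\leq\eta$. Thus $d^2$ disks of diameter at most $\eta$ cover $\calK_v$.

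Now let $v$ be archimedean. If $r\geq 16$, then \eqref{eq:key} gives
$\mu\leq 4r^{-1/d}\leq 4\sqrt2\,\eta$. If $r<16$, then $R_v<32$, and
$\mu\leq r^{1/d^2}\leq 2\leq 8\sqrt2\,\eta$. Either way, $\calK_v$ lies in
$d^2$ squares of side $16\sqrt2\,\eta$. Cut each of them into $32^2$ squares
of diameter $\eta$.
\end{proof}

\begin{remark}
The exponent $1/d$ is close to the best possible. As in
\cite[Example~2.4]{Ben}, take $\psi(z)=z^d-az^{d-1}$, with $d\geq3$, $v$
non-archimedean, and $|a|_v>1$. Then $R_v=|a|_v$, and $\calK_v$ contains
$\Dbar(0,R_v^{-1/(d-2)})$. This disk has no finite covering by sets of
smaller diameter.
\end{remark}

\section{The Global Bound}
\label{sect:global}

\begin{proof}[Proof of the Main Theorem]
Suppose that $s\geq1$. Choose $w\in S$ for which $Q=R_w^{n_w}$ is largest;
then $Q>1$ by Lemma~\ref{lem:bad}. Cover $\calK_w$ as in
Lemma~\ref{lem:cover}. Let $Y$ consist of $n\geq2$ points of $X$ lying in a
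single set of the covering, and put $L=\lceil\log_d n\rceil$. We bound
$\Delta_w(Y)$ using the diameter of that set, and every other $\Delta_v(Y)$
using Lemma~\ref{lem:disc}. Since $R_v=1$ for $v\notin S$,
equation~\eqref{eq:prod} yields
\[
1=\prod_{v\in M_K}\Delta_v(Y)^{n_v}
\leq Q^{-n(n-1)/d}\cdot Q^{2(d-1)(s-1)nL}.
\]
Hence $n-1\leq 2d(d-1)(s-1)L$, and so $n\leq uL$, where $u=2d^2s\geq 8$.

Because $L\leq1+\log_2n\leq2\sqrt n$, we first get $n\leq4u^2$. Then
$L\leq\log_2(8u^2)\leq3\log_2u$, and so $n\leq3u\log_2u$. Summing over the
covering,
\[
\#X+1\leq 2^{10}d^2\cdot3u\log_2u+1\leq2^{13}d^4s\log_2(2d^2s).
\]

Finally, suppose that $s=0$, so that $X$ has diameter at most $1$ at every
prime. Let $w$ have a residue field with $q$ elements. If $X$ contains
distinct points $x_0,\ldots,x_q$, number them so that $|x_1-x_0|_w$ is the
largest of their mutual distances. The $q+1$ ratios
$(x_i-x_0)/(x_1-x_0)\in K$ are integral at $w$, so two of them are congruent.
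Then $|x_i-x_j|_w<1$ for some $i\neq j$, contrary to \eqref{eq:prod}.
\end{proof}

\section{Sharper Local Estimates}
\label{sect:sharp}

The Main Theorem is now proved, and we turn to the constants of \cite{Ben}.
We first estimate the digit sums $e(j)$ more carefully. For $1\leq m\leq d$,
write each integer $j\geq0$ as $j=c+mk$ with $0\leq c<m$, and set
\[
E_m(n)=2\sum_{j=0}^{n-1}\big(c+e(k)\big).
\]
In particular, $E_d(n)=2\sum_{j<n}e(j)$. The following inequality is part of
\cite[Lemma~3.4]{Ben}; for $m=d$ see also \cite{DG}.

\begin{lemma}
\label{lem:digit}
For $n\geq1$ and $1\leq m\leq d$, we have $E_m(n)\leq(d-1)n\log_dn$.
\end{lemma}

\begin{proof}
Let $N_c$ count the integers $0\leq j<n$ with remainder $c$ modulo $m$. Then
$N_0\geq\cdots\geq N_{m-1}$, $\sum N_c=n$, and
$E_m(n)=\sum_c\big(2cN_c+E_d(N_c)\big)$. Omitting terms with $N_c=0$, we
claim that
\[
\sum_c2cN_c\leq(d-1)\sum_cN_c\log_d(n/N_c).
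\]
As functions of the vector $(N_c)$, the left side is linear, while the right
side is concave and homogeneous of degree one, hence superadditive. So it is
enough to treat the vectors $(1,\ldots,1,0,\ldots,0)$ with $k\leq d$ ones.
For these the claim reads $k-1\leq(d-1)\log_dk$, which holds by concavity of
the logarithm on $[1,d]$. The claim gives the case $m=d$ of the Lemma by
induction on $n$, starting from $E_d(0)=E_d(1)=0$. It then gives the general
case.
\end{proof}

\begin{defin}
Let $\gamma=2$ if $d=2$, and $\gamma=d^2$ if $d\geq3$. If $v$ is
non-archimedean, put $\rho_v=r_v$, and call $v$ \emph{large} if $\rho_v>1$.
If $v$ is archimedean, put $\rho_v=r_v/\gamma$, and call $v$ \emph{large} if
$\rho_v>4$.

For large $v$ and $1\leq m\leq d-1$, a set $W\subseteq\calK_v$ has
\emph{type $m$} if, for every $a\in\calK_v$, at least $d-m$ roots of $\psi-a$
are at distance at least $\rho_v$ from all points of $W$.
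\end{defin}

The next two Lemmas take the place of \cite[Lemmas~5.1 and~6.3]{Ben}, from
which we borrow the idea of dividing out distant roots.

\begin{lemma}
\label{lem:disc2}
Let $Y\subseteq\calK_v$ have $n\geq1$ elements. Then:
\begin{enumerate}
\item[a.] $\Delta_v(Y)\leq R_v^{(d-1)n\log_dn}$.
\item[b.] If $v$ is large and $Y$ has type $m$, then
$\Delta_v(Y)\leq R_v^{(d-1)n\log_dn}\rho_v^{-(d-m)n(n-m)/m}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Keep the polynomials $f_j$ from the proof of Lemma~\ref{lem:disc}. Part~(a)
follows from \eqref{eq:had} and Lemma~\ref{lem:digit}, since
$n^n=d^{n\log_dn}$.

The roots of $f_k$ lie in $\calK_v$, so $f_k\circ\psi$ is a product of $k$
factors $\psi-b$ with $b\in\calK_v$. From each factor, delete $d-m$ roots at
distance at least $\rho_v$ from $Y$. What remains is a monic polynomial $g_k$
of degree $mk$, with $|g_k|_v\leq r_v^{e(k)}\rho_v^{-(d-m)k}$ on $Y$. Using
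$(z-a)^cg_k(z)$ in degree $c+mk$, inequality~\eqref{eq:had} becomes
\[
\Delta_v(Y)\leq n^{\epsilon n}\,r_v^{E_m(n)}\,
\rho_v^{-2(d-m)\sum_{j<n}\lfloor j/m\rfloor}.
\]
The remainders of $0,\ldots,n-1$ modulo $m$ have mean at most $(m-1)/2$, so
$2\sum_{j<n}\lfloor j/m\rfloor\geq n(n-m)/m$. Part~(b) now follows from
Lemma~\ref{lem:digit}.
\end{proof}

\begin{lemma}
\label{lem:split}
If $v$ is large, then for some $1\leq m\leq d-1$, the set $\calK_v$ is the
union of a set of type $m$ and a set of type $d-m$.
\end{lemma}

\begin{proof}
Write $r=r_v$. We are free to conjugate $\psi$ by a translation.

Suppose that $v$ is non-archimedean, and arrange that $0\in\calK_v$. For
$a\in\calK_v$, the roots of $\psi-a=\sum c_iz^i$ lie in $\Dbar(0,r)$. By the
Newton polygon, the number $m$ of roots with $|z|_v<r$ is the least $i$ with
$|c_i|_v=r^{d-i}$. Only $c_0$ depends on $a$, and $|c_0|_v\leq r<r^d$. Hence
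$m$ is positive and independent of $a$, and $m<d$ by Lemma~\ref{lem:far}. The
subsets of $\calK_v$ on which $|z|_v<r$ and $|z|_v=r$ have types $m$ and
$d-m$, respectively.

Suppose that $v$ is archimedean and $d=2$, so that $r>8$. Arrange that $\psi$
is even. Then $\calK_v=-\calK_v$, and some $b\in\calK_v$ has $|b|=r/2$. For
$x\in\calK_v$ we have $|x-b|\,|x+b|=|\psi(x)-\psi(b)|\leq r$. The larger
factor is at least $r/2$, so $x$ lies in one of the disks $\Dbar(\pm b,2)$.
These disks are $r-4>\rho_v$ apart, and by symmetry each contains one root of
$\psi-a$ for every $a\in\calK_v$. So they cut $\calK_v$ into two sets of
type~$1$.

Suppose that $v$ is archimedean and $d\geq3$, so that $r>4d^2$ and
$r^{1-1/d}\geq r^{2/3}\geq3d$. Choose $b,b'\in\calK_v$ with $|b-b'|=r$, and
let $U=\Dbar(b,r)\supseteq\calK_v$. Every $z\in\psi^{-1}(U)$ is within
$r^{1/d}$ of a root of $\psi-b$. The distances $|z-b|$ for such $z$ therefore
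lie in $d$ closed intervals of total length $2dr^{1/d}\leq2r/3$. These
intervals cover $0$ and $r$, so they miss some interval
$(\tau,\tau')\subseteq[0,r]$ of length at least $r/(3(d-1))\geq\rho_v$. As
$a$ moves in $U$, the roots of $\psi-a$ move continuously and avoid the
annulus $\tau<|z-b|<\tau'$. Hence the number $m$ of roots with
$|z-b|\leq\tau$ is constant. Taking $a=\psi(b)$ and $a=\psi(b')$ shows that
$1\leq m\leq d-1$. The parts of $\calK_v$ on the inner and outer sides of the
annulus have types $m$ and $d-m$.
\end{proof}

\section{The Precise Bound}
\label{sect:precise}

For a number field $K$, let $D=[K:\QQ]$, and let $s_\infty$ be the number of
archimedean primes. At these primes $n_v$ is $1$ or $2$, according as $v$ is
real or complex, and these weights sum to $D$. Put
$\nu=\max\{1,(d-1)(d-2)\}$ and
\[
(\beta,\sigma)=
\begin{cases}
(9,\ 7)&\text{if }d=2,\\
\big(\max\{11,2d\},\ 2\cdot33^{\nu}/\nu\big)&\text{if }d\geq3.
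\end{cases}
\]
Finally, set $B(0)=1$, and for $t\geq1$ set
\[
B(t)=(d^2-2d+2)\,t\,\big(\log_dt+\log_d\max\{1,\log_dt\}+3\big).
\]
In this notation, \cite[Theorem~7.1]{Ben} is contained in the following
statement.

\begin{thm}
\label{thm:precise}
The number $\#X$ of preperiodic points of $\phi$ in $K$ is bounded as
follows.
\begin{enumerate}
\item[a.] If $K$ is a function field, then $\#X\leq q$ for $s=0$, and
$\#X\leq B(s)$ for $s\geq1$.
\item[b.] If $K$ is a number field, then $\#X\leq\beta^DB(s-s_\infty)$.
\item[c.] If $K$ is a number field and $s>\sigma D$, then
$\#X\leq B(s+D\log_4d)$.
\end{enumerate}
\end{thm}

We know from Section~\ref{sect:global} that $X$ is finite. All three parts
will be deduced from one counting Lemma.

\begin{lemma}
\label{lem:count}
Let $Z\subseteq X$ have diameter at most $1$ at all primes outside a finite
set $T$. Suppose that $w\in T$ is large and that
$\prod_{v\in T}R_v^{n_v}\leq\rho_w^{n_wt}$, where $t=1$ or $t\geq2$. Then
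$\#Z\leq B(t)$.
\end{lemma}

\begin{proof}
Let $Y\subseteq Z$ have type $m$ at $w$, with $\#Y=n\geq1$. Put $k=d-m$ and
$\lambda=m(d-1)/k$. By \eqref{eq:prod} and Lemma~\ref{lem:disc2}, we have
$k(n-m)/m\leq(d-1)t\log_dn$, that is,
\begin{equation}
\label{eq:count}
n-m-\lambda t\log_dn\leq0.
\end{equation}
Let $y=\max\{1,\log_dt\}$ and $u=\log_dt+\log_dy+3$. We claim that
$n\leq\lambda tu$. The left side of \eqref{eq:count} is strictly increasing
for $n\geq3\lambda t$, so we need only check that it is nonnegative at
$n=\lambda tu$. This amounts to
\[
\lambda\,d^{m/(\lambda t)}\,u/y\leq d^3.
\]
By convexity, $d^{m/\lambda}=d^{k/(d-1)}\leq1+k\leq2k$. The left side above
is therefore at most $(d-1)^2\,2^{1/t}u/y$. We have $u/y=3$ for $t=1$, and
$u/y\leq4$ for all $t$, so $2^{1/t}u/y\leq6$. Since $6(d-1)^2\leq d^3$, the
claim follows.

By Lemma~\ref{lem:split}, $Z$ is the union of two sets of types $m$ and
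$d-m$. Their values of $\lambda$ add up to
\[
(d-1)\Big(\frac{m}{d-m}+\frac{d-m}{m}\Big)\leq(d-1)^2+1=d^2-2d+2.
\qedhere
\]
\end{proof}

For part~(b) we discard the archimedean primes by subdividing $X$, as
Benedetto does.

\begin{lemma}
\label{lem:boxes}
If $v$ is archimedean, then $X$ is a union of at most $\beta^{n_v}$ sets of
diameter less than $1$ at $v$.
\end{lemma}

\begin{proof}
We may assume that $X$ has diameter $\ell=|b-b'|>0$, with $b,b'\in X$. Each
point of $X$ is at distance at least $\ell/2$ from $b$ or from $b'$.

If $v$ is real, then $X\subseteq\alpha\RR$ lies on the segment from $b$ to
$b'$. Cover it greedily by half-open unit intervals, starting at $b$. If more
than $\beta$ are needed, then there are points $b=y_0,y_1,\ldots,y_d=b'$ of
$X$ at mutual distances at least $h=\lfloor\beta/d\rfloor$. Let
$a=(b+b')/2$, so that $|\psi(y_i)-a|\leq\ell/2$. Lagrange's formula for the
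leading coefficient of $\psi-a$ gives
\[
1=\bigg|\sum_{i=0}^d\frac{\psi(y_i)-a}{\prod_{j\neq i}(y_i-y_j)}\bigg|
\leq(d+1)\frac{\ell/2}{(\ell/2)h^{d-1}}=\frac{d+1}{h^{d-1}}.
\]
This is false, because $h=4$ for $d=2$, $h=3$ for $d=3$, and $h\geq2$ for
$d\geq4$.

Now let $v$ be complex. If $x\in X$ and $|x-b|\geq\ell/2$, then the monic
polynomial $(\psi(z)-\psi(b))/(z-b)$ has absolute value at most $2$ at $x$.
So $x$ is within $2^{1/(d-1)}$ of one of its roots. The same holds for $b'$,
and thus $X$ lies in $2(d-1)$ squares of side $2^{d/(d-1)}$. Divide each by a
grid of size $6\times6$, $5\times5$, $4\times4$, or $3\times4$, according as
$d=2$, $d=3$, $d=4$, or $d\geq5$. The cells have diameter less than $1$.
Their total number is $72$, $100$, $96$, or $24(d-1)$, respectively, which is
at most $\beta^2$.
\end{proof}

For part~(c) we need the following form of \cite[Lemma~2.8]{Ben}.

\begin{lemma}
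\label{lem:prime}
Let $K$ be a number field, and suppose that $X\neq\emptyset$. If $v\in S$
lies above the rational prime $p$, then $r_v^{\nu n_v}\geq p$.
\end{lemma}

\begin{proof}
After conjugating $\phi$ by a translation over $K$, we may assume that
$0\in X$. Write $\psi=\sum c_iz^i$, so that $c_i\in\alpha^{1-i}K$. The roots
of $\psi-\psi(0)$ lie in $\Dbar(0,r_v)$, and hence $|c_i|_v\leq r_v^{d-i}$
for $1\leq i<d$. One of these coefficients has $|c_i|_v>1$. Otherwise, since
the orbit of $0$ is bounded, we would also have $|c_0|_v\leq1$, and $\psi$
would have good reduction. Let $x=c_1$ if $i=1$, and $x=c_i^{d-1}$ if
$i\geq2$. Then $x\in K$ and $1<|x|_v\leq r_v^{\nu}$, so
$p\leq|x|_v^{n_v}\leq r_v^{\nu n_v}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:precise}]
In each use of Lemma~\ref{lem:count}, we choose $w\in T$ to maximize
$Q=\rho_w^{n_w}$. By Lemma~\ref{lem:bad}, every non-archimedean $v\in S$ is
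large, with $\rho_v=R_v$.

\textbf{Part (a).} The case $s=0$ was settled in Section~\ref{sect:global}.
For $s\geq1$, take $Z=X$, $T=S$, and $t=s$.

\textbf{Part (b).} By Lemma~\ref{lem:boxes}, $X$ is a union of at most
$\beta^D$ sets $Z$, each of diameter less than $1$ at all archimedean primes.
If $s=s_\infty$, then $\#Z\leq1$ by \eqref{eq:prod}. Otherwise, let $T$
consist of the non-archimedean primes in $S$, and take $t=s-s_\infty$.

\textbf{Part (c).} We may assume that $X\neq\emptyset$. Take $Z=X$ and $T=S$.
At most $D$ primes of $K$ lie above each place of $\QQ$, so the
non-archimedean primes in $S$ lie above more than $\sigma-1$ rational primes.
Let $p$ be the largest of these; then $Q^\nu\geq p$ by
Lemma~\ref{lem:prime}. If $d=2$, then $Q\geq p\geq17$. If $d\geq3$, then
$p>\sigma$, so $Q>33(2/\nu)^{1/\nu}$. That gives $Q>33>4^{5/2}$ for $d=3$,
and $Q>33\cdot3^{-1/6}>4^{7/3}$ for $d\geq4$. In every case,
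\[
Q>16\qquad\text{and}\qquad
d^{1/(d-1)}\gamma\leq d^{\log_4Q}=Q^{\log_4d}.
\]
The first inequality shows that $w$ is large, even if it is archimedean. The
second shows that $R_v\leq Q^{\log_4d}\rho_v$ for every archimedean $v$. Thus
$\prod_{v\in S}R_v^{n_v}\leq Q^{s+D\log_4d}$, and Lemma~\ref{lem:count}
applies with $t=s+D\log_4d$.
\end{proof}

\end{document}
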